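# Minimizing Generalized Automata Is EXPSPACE-Complete, with a Characterization of Generalized Wheeler Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Eilenberg's generalized automata, edges carry strings instead of letters. Hashiguchi proved in 1991 that the minimum number of states of a generalized automaton for a regular language is computable.

In the first part of the paper, we determine the complexity of this problem. Deciding whether a DFA over two letters has an equivalent generalized automaton with *two* states is EXPSPACE-complete, and so is the general problem. No polynomial-space algorithm approximates the minimum within a factor smaller than 2. For deterministic generalized automata, minimization is NP-complete.

In the second part, we answer a question of Cotumaccio by characterizing the languages of Wheeler generalized deterministic automata, the model to which he extended the Burrows-Wheeler Transform. The characterization compares the number of cycles that read a periodic string with the length of its period. Membership in this class is PSPACE-complete.

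**Keywords:** Generalized automata, minimal automaton, exponential space, Wheeler languages.

## 1. Introduction

A *generalized nondeterministic finite automaton (GNFA)* has finitely many edges, each labeled with a string [Eil74]. Long labels can replace states, which leads to the basic optimization problem for the model: given a regular language $\mathcal L$, find the least number $\mathrm{gs}(\mathcal L)$ of states of a GNFA recognizing it. There are infinitely many GNFAs with a given number of states, so even decidability needs an argument. Hashiguchi [Has91] gave one, by bounding the label lengths in terms of the syntactic monoid.

For conventional automata, the complexity of minimization is well understood. DFAs can be minimized in polynomial time, and finding the size of a smallest NFA equivalent to a DFA is PSPACE-complete [JR93]. To our knowledge, the complexity for generalized automata had not been determined. We show that it is exponentially higher.

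**Theorem 1.1.** *For every fixed $k\ge2$, deciding whether the language $\mathcal L$ of a given DFA over $\{0,1\}$ satisfies $\mathrm{gs}(\mathcal L)\le k$ is EXPSPACE-complete. Moreover:*

1. *The problem remains in EXPSPACE if $\mathcal L$ is given by a GNFA and $k$ is part of the input.*
2. *It is EXPSPACE-hard to distinguish $\mathrm{gs}(\mathcal L)\le k$ from $\mathrm{gs}(\mathcal L)\ge2k-1$.*

By the space hierarchy theorem, no polynomial-space algorithm computes $\mathrm{gs}(\mathcal L)$, or approximates it within a constant factor smaller than 2. This conclusion is unconditional. The case $k=1$ is in PSPACE (Remark 3.2), so two states is the exact threshold.

The idea behind the lower bound is as follows. As in NFA minimization [KW70], a state of a GNFA stands for a set of DFA states. A label is thus checked by many runs of the DFA at once, and together they can force its length to be a multiple of an exponentially large number. Different paths can cut the input at different residues. In this way, one state simulates exponentially many.

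Giammarresi and Montalbano [GM99] introduced *generalized deterministic automata (GDFAs)* and showed how to minimize them by suppressing states of the minimal DFA. Cotumaccio [Cot24] proved a Myhill-Nerode theorem for generalized automata: the minimal GDFA is unique once one fixes the set $\mathcal{W(A)}$ of strings that lead to a state. He asked whether GDFAs can be minimized efficiently. We observe that this problem is NP-complete (Proposition 3.7).

The second part of the paper concerns another problem of choosing $\mathcal{W(A)}$. *Wheeler automata* [GMS17] are those whose states can be sorted by the co-lexicographic order of the strings reaching them. They support compressed indexes for pattern matching. Their languages are star-free, and Alanko et al. [ADPP21] characterized them by a forbidden pair of cycles in the minimal DFA, which can be detected in polynomial time (see also [BCK+23]).

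Cotumaccio [Cot24] extended Wheelerness and the FM-index to GDFAs. He noted that Wheeler GDFAs recognize more languages, such as $(aa)^*$, called these *generalized Wheeler languages*, and asked for a characterization. (The extended version of [Cot24] also points to a 2026 paper with recent results on this class, which we were unable to consult.)

We give a characterization, using terms defined precisely in Section 4.1. A *$w$-cycle* is a cycle of the map that the string $w$ induces on the states. Its *sign* records whether it is reached from below or from above the infinite string $\cdots www$. It *occupies* those positions, or *phases*, of $w$ at which it visits a final state, and it is *silent* if it occupies none.

**Theorem 1.2.** *A nonempty regular language is recognized by a Wheeler GDFA if and only if its minimal DFA satisfies the following for every nonempty string $w$ and every sign $\sigma$.*

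- **(A)** *If $p,p'$ lie on $w$-cycles of sign $\sigma$, and a string takes both to final states, then it takes them to the same state.*
- **(B)** *The number of silent $w$-cycles of sign $\sigma$ is at most the number of phases of $w$ occupied by no $w$-cycle of sign $\sigma$.*

*Deciding whether the language of a given DFA has this property is PSPACE-complete.*

The class is much larger than that of Wheeler languages. For instance, it contains languages whose syntactic monoid has a nonsolvable subgroup (Example 4.5). The statement and its proof are inspired by Krieger's embedding theorem in symbolic dynamics [Kri82]: one counts periodic orbits, and uses markers elsewhere. Our markers are local minima, as in string synchronizing sets [KK19].

## 2. Preliminaries

All languages are nonempty. We write $\epsilon$ for the empty string and $\mathrm{Pref}(\mathcal L)$ for the set of prefixes of strings in $\mathcal L$.

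**Definition 2.1.** A *GNFA* is a tuple $\mathcal A=(Q,E,s,F)$ with a finite set $Q$ of states, a finite set $E\subseteq Q\times Q\times\Sigma^*$ of edges, an initial state $s$ and a set $F$ of final states. Every state lies on a path from $s$ to $F$. It is a *GDFA* if the labels leaving each state are nonempty and distinct, and none is a prefix of another.

Let $I_u$ be the set of labels of paths from $s$ to $u$. The language of $\mathcal A$ is $\bigcup_{u\in F}I_u$, and $\mathcal{W(A)}=\bigcup_{u\in Q}I_u$. A *cut* of a path is a position in its label at which the path is at a state. If all edge labels have length at most $r$, then among any $r$ consecutive letters of a path, one is immediately preceded by a cut.

DFAs may be partial. We write $p\cdot\alpha$ for the state reached from $p$ by $\alpha$, and $\delta(\alpha)$ for the state reached from the initial state.

In a GDFA, if $\alpha\in I_u$, then every path from $s$ with a label $\alpha\beta$ is at $u$ after $\alpha$. This follows edge by edge from the prefix condition. Hence all strings of $I_u$ lead to the same state of the minimal DFA.

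The next lemma is the state suppression of [GM99].

**Lemma 2.2.** *Let $C$ be a set of states of a DFA that contains the initial and final states and meets every cycle. Then there is an equivalent GDFA with state set $C$ and the same sets $I_u$, for $u\in C$.*

*Proof.* Take one edge for each nonempty path between states of $C$ that has no interior state in $C$. There are finitely many such paths, because $C$ meets every cycle. None is a proper prefix of another, and every path between states of $C$ is a concatenation of them. ∎

## 3. Generalized Automata: The Complexity of Minimization

### 3.1. The Upper Bound

We need a label bound of the kind proved in [Has91]. We include a short proof.

**Lemma 3.1.** *Let $\mu:\Sigma^*\to M$ be a morphism recognizing $\mathcal L$, where $M$ is a monoid with $m$ elements. Let $\mathcal A=(Q,E,s,F)$ be a GNFA for $\mathcal L$. There are sets $M_{u,v}\subseteq M$ such that the language does not change when $E$ is replaced with*
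$$E'=\{(u,v,\rho): |\rho|\le2m^2,\ \mu(\rho)\in M_{u,v}\}.$$

*Proof.* Let $M_{u,v}$ consist of the images of the labels of all paths of $\mathcal A$ from $u$ to $v$. A string accepted with $E'$ has the same image as a string accepted with $E$, so it is in $\mathcal L$.

Conversely, let $\alpha\in\mathcal L$. Write $\alpha=\alpha_1\cdots\alpha_t\beta$ with $|\alpha_i|=m^2$ and $|\beta|<m^2$. Two of the $m^2+1$ ways of splitting $\alpha_i$ into a prefix and a suffix give the same pair of images. Hence $\alpha_i=x_ie_iy_i$ with
$$e_i\ne\epsilon,\qquad\mu(x_ie_i)=\mu(x_i),\qquad\mu(e_iy_i)=\mu(y_i).$$

Replace every $e_i$ with a large power of itself. The resulting string is in $\mathcal L$. An accepting path of $\mathcal A$ has a cut in each power, say between $e_i^ae_i'$ and $e_i''e_i^b$, where $e_i'e_i''=e_i$.

Now cut the original $\alpha_i$ between $x_ie_i'$ and $e_i''y_i$. This divides $\alpha$ into factors of length at most $2m^2$. Each has the same image as the corresponding factor of the longer string. So these factors label an accepting path with edges in $E'$. ∎

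*Proof of the upper bound in Theorem 1.1.* Convert the input into an NFA with $n$ states. We may assume $k\le n$. Its language is recognized by the monoid $M$ of Boolean $n\times n$ matrices, so $m=2^{n^2}$.

Guess the final states and the sets $M_{u,v}$ of a GNFA with at most $k$ states, as in Lemma 3.1. This GNFA is simulated by an NFA with $\epsilon$-transitions that stores the last state visited, and the length and image of the string read since then. That NFA has exponential size. Equivalence of NFAs is decidable in space polynomial in their size, and Savitch's theorem removes the guessing. ∎

**Remark 3.2.** We have $\mathrm{gs}(\mathcal L)=1$ exactly when $\mathcal L$ is the star of a finite set. With $\mathcal L_+=\mathcal L\setminus\{\epsilon\}$, this means that $\mathcal L=\mathcal L^*$ and $\mathcal L_+\setminus\mathcal L_+^2$ is finite. Both conditions can be tested in polynomial space by the subset construction.

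### 3.2. Clock Automata

We reduce from a universality problem. It combines the encoding of invalid computations from [MS72] with the prime counters of [SM73].

**Definition 3.3.** Let $p_1,\dots,p_n$ be the first $n$ primes, and let $P\ge2^n$ be their product. A *clock automaton* has a finite set $Z$ of control states and an alphabet $\Gamma$, consisting of an *idle letter* $a$ and some *commands*. It also has a nonempty set of *rules*
$$r=(z,\gamma,G_1,\dots,G_n,b,z').$$
Here $z\in Z$ is the *source*, $\gamma$ is a command, $G_i\subseteq\mathbb Z_{p_i}$, $b\in\{0,1\}$ and $z'\in Z$. A configuration is a pair $(z,v)\in Z\times\mathbb Z_P$.

- The letter $a$ takes $(z,v)$ to $(z,v+1)$.
- The rule $r$ allows $\gamma$ to take $(z,v)$ to $(z',b(v+1))$, provided that $(v+1)\bmod p_i\in G_i$ for all $i$.

A string is *readable* if it labels a run from some configuration. The automaton is *universal* if every string in $\Gamma^*$ is readable.

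We say that a command *sees* the value $v+1$, and that it *resets* the clock if $b=0$. By the Chinese remainder theorem, one rule can test that the value seen equals a given constant, and $n$ alternative rules can test that it does not.

**Lemma 3.4.** *Universality of clock automata is EXPSPACE-hard.*

*Proof.* Fix a deterministic one-tape machine that decides an EXPSPACE-hard language and uses fewer than $2^n-1$ cells on all sufficiently long inputs, where $n$ is the input length. Such a machine exists by padding.

Write each configuration as $\#$ followed by $P-1$ cells, with the state attached to the scanned cell, and let halting configurations repeat. The computation is then an infinite string $c_0c_1\cdots$. It is determined by $c_0\cdots c_P$ and a fixed recurrence
$$c_{j+P}=f(c_{j-1},c_j,c_{j+1})\qquad(j\ge1).$$
A *certificate* is a prefix $c_0\cdots c_\ell$ with $\ell\ge P$ whose last symbol contains the accepting state. One exists exactly when the machine accepts.

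The commands are the configuration symbols and a separator $\natural$. Call a string without $\natural$ *good* if deleting its idle letters leaves a certificate, and the number of idle letters between any two consecutive commands is divisible by $P$.

We first construct a component with a state $z_0$ and some *accepting* control states. For every initial clock value, a string without $\natural$ will lead from $z_0$ to an accepting state exactly when it is not good.

The first branch of the component resets the clock at a guessed command, and accepts if the next command does not see 1. This detects a wrong number of idle letters. If there is no such error, the $j$-th command after a reset sees $j\bmod P$, so the first one to see 0 is the $P$-th. The other branches use this fact to detect the remaining errors:

- There are at most $P$ commands.
- The first $P+1$ commands differ from $c_0\cdots c_P$. The control checks the first $n+1$ of them. The others must be blanks, followed by $\#$.
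- The recurrence fails. The branch stores three consecutive commands, resets at the middle one, and checks the first later command that sees 0.
- The last command does not contain the accepting state.

No branch accepts a good string, and some branch accepts every other string.

Add a nonaccepting state that loops on all commands except $\natural$ and can be entered from $z_0$ on each of them. Add an accepting state that loops on the same commands. Finally, allow $\natural$ only from accepting states, and let it lead to $z_0$.

A string $\alpha_0\natural\alpha_1\natural\cdots\natural\alpha_t$, where no $\alpha_i$ contains $\natural$, is now readable exactly when none of $\alpha_1,\dots,\alpha_{t-1}$ is good. Thus the automaton is universal exactly when the machine rejects. The construction takes polynomial time, and EXPSPACE is closed under complement. ∎

### 3.3. The Lower Bound

**Theorem 3.5.** *Given a clock automaton $\mathcal C$ and a fixed $t\ge1$, one can construct in polynomial time a DFA over $\{0,1\}$ whose language $\mathcal L$ satisfies $\mathrm{gs}(\mathcal L)\le t+1$ if $\mathcal C$ is universal, and $\mathrm{gs}(\mathcal L)\ge2t+1$ otherwise.*

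With $t=k-1$, this completes the proof of Theorem 1.1. The proof has four steps. We construct a DFA over a larger alphabet, treat the two cases, and then encode the alphabet in binary.

#### Step 1: the construction

Replace $\mathcal C$ with the disjoint union of two copies of itself, called its *halves*. This does not affect universality.

**Threads.** There is a *main thread* $\mathsf m$ and an *error thread* $\mathsf e$. For every rule $r$, control state $z$, index $i\le n$ and $v\in\mathbb Z_{p_i}$, there are threads $(r,i,v)$ and $(z,i,v)$. A letter of $\Gamma$ maps each thread to a thread or to a symbol $\top$:

- Every letter fixes $\mathsf m$ and $\mathsf e$.
- The letter $a$ increments $v$ in $(r,i,v)$ and $(z,i,v)$.
- A command sends $(z,i,v)$ to $\top$.
- Let $r=(z,\gamma,G_1,\dots,G_n,b,z')$. A command sends $(r,i,v)$ to $(z',i,b(v+1))$ if it equals $\gamma$ and $v+1\in G_i$. Otherwise it sends $(r,i,v)$ to $\mathsf e$.

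For a rule $r$ with source $z$, put
$$S(r)=\{\mathsf m\}\cup\{(r,i,0),(z,i,0):1\le i\le n\}.$$
Let $S_1,\dots,S_N$ list first the sets $S(r)$, and then the singletons $\{\theta\}$ of all threads $\theta\ne\mathsf m$.

**States.** The DFA has a state $\iota$, which is initial and is the only final state. Its other states are called *inner*. They are $\top$ and the pairs $(\theta,j)$, where $\theta$ is a thread and $1\le j\le N+1$. Put
$$S=\{\top\}\cup\{(\theta,j):j\le N,\ \theta\in S_j\}.$$

**Letters.** The *ordinary* letters are those of $\Gamma$ and new letters $\tau_1,\dots,\tau_N$. The transitions on all letters are as follows.

- The letter $\tau_j$ takes $(\theta,j)$ to $(\theta,j+1)$.
- A letter $\gamma\in\Gamma$ takes $(\theta,N+1)$ to $(\theta\cdot\gamma,1)$, or to $\top$ if $\theta\cdot\gamma=\top$.
- In all other cases, an ordinary letter takes an inner state to $\top$.
- For $\xi\in S$, a letter $d_\xi$ takes every inner state to $\xi$.
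- For inner $\xi\notin S$, a *test letter* $c_\xi$ is undefined on $\xi$, and takes every other inner state to $\top$.
- A letter $x$ takes $\iota$ to $\top$, and a letter $y$ takes every inner state to $\iota$.

There are no other transitions. For $\gamma\in\Gamma$, call $h(\gamma)=\tau_1\cdots\tau_N\gamma$ a *round*, and extend $h$ to a morphism. A *block* is an accepted string $xwy$ in which $w$ contains neither $x$ nor $y$.

Take $t$ copies of this DFA over disjoint alphabets and identify their states $\iota$. The language $\mathcal L$ of the result consists of all concatenations of blocks.

#### Step 2: the nonuniversal case

Let $\mathcal A$ be a GNFA for $\mathcal L$ with at most $2t$ states. We prove that $\mathcal C$ is universal.

For a state $u$ of $\mathcal A$, let $X_u=\{\delta(\alpha):\alpha\in I_u\}$. Suppose that $X_u$ contains an inner state of some copy. A string leading from $u$ to a final state is accepted from every state of $X_u$. It must therefore begin with a letter of that copy other than $x$. Such a letter is defined only on inner states of that copy, so $X_u$ contains no other states. In this case we say that $u$ *belongs* to the copy.

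The initial state of $\mathcal A$ belongs to no copy, so at most one state belongs to some copy. We work in that copy. Every cut strictly inside a block is at a state belonging to the copy, and there are arbitrarily long blocks. So exactly one state $g$ belongs to it.

If $\rho$ labels a path from $g$ to $g$, then $I_g\rho\subseteq I_g$. Consequently,
$$\rho\text{ is defined on all of }X_g,\quad\text{and}\quad X_g\cdot\rho\subseteq X_g.\tag{1}$$

We claim that $X_g=S$. For $\xi\in S$ and large $e$, an accepting path for $xd_\xi^ey$ has a cut just after some $d_\xi$, so $\xi\in X_g$. For inner $\xi\notin S$, an accepting path for $xc_\xi^ey$ contains a path from $g$ to $g$ labeled with a positive power of $c_\xi$. By (1), $\xi\notin X_g$.

Now take any string $\alpha=a^{e_0}\gamma_1a^{e_1}\cdots\gamma_\ell a^{e_\ell}$, where the $\gamma_j$ are commands. Adding multiples of $P$ to the exponents does not affect readability, so assume that all exponents exceed the label lengths of $\mathcal A$.

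The string $x\,d_{(\mathsf m,1)}\,h(\alpha)\,y$ is a block. On an accepting path, choose one cut before a letter of each $h(a^{e_j})$. The DFA state at this cut has the form $(\mathsf m,\kappa_j)$ and lies in $X_g=S$. Hence $S_{\kappa_j}=S(r_j)$ for some rule $r_j$. Let $z_j$ be its source.

Each chosen cut lies in the round of an occurrence of $a$. Let $\beta=a^e\gamma_{j+1}a^{e'}$ be the factor of $\alpha$ that starts at the $j$-th chosen occurrence and ends just before the next one. The label between the two cuts sends $(\theta,\kappa_j)$ to $(\theta\cdot\beta,\kappa_{j+1})$, unless $\theta$ is sent to $\top$ on the way.

Apply this to $\theta=(r_j,i,0)$, where $r_j=(z_j,\gamma,G_1,\dots,G_n,b,z')$. The thread $\theta\cdot\beta$ is either $\mathsf e$ or $(z',i,b(e+1)+e')$. By (1), it belongs to $S(r_{j+1})$, which does not contain $\mathsf e$. Therefore, for every $i$,
$$\gamma=\gamma_{j+1},\qquad(e+1)\bmod p_i\in G_i,\qquad z'=z_{j+1},\qquad b(e+1)+e'\equiv0\pmod{p_i}.$$

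Thus $\mathcal C$ can read $\beta$ from $(z_j,0)$ to $(z_{j+1},0)$. Concatenate these runs. Only idle letters at the two ends of $\alpha$ remain, and they can be read with a suitable initial clock value. So $\alpha$ is readable.

#### Step 3: the universal case

Assume that $\mathcal C$ is universal. Our GNFA has a state $s$, initial and final, with $X_s=\{\iota\}$. For each copy it has one state $g$, with $X_g$ equal to the set $S$ of that copy. For a large $B$, its edges are all triples $(u,u',\rho)$ such that $|\rho|\le B$, $\rho$ is defined on all of $X_u$, and $X_u\cdot\rho\subseteq X_{u'}$.

This GNFA accepts only strings of $\mathcal L$. It remains to show that it accepts each block $xwy$.

Given a choice of interior cuts, we track a set $T$ of DFA states. Initially $T=\{\iota\}$. Each letter acts on $T$, and each interior cut replaces $T$ with $S$. The cuts define an accepting path if three conditions hold:

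1. No test letter $c_\xi$ is read when $\xi\in T$.
2. We have $T\subseteq S$ just before each interior cut.
3. Consecutive cuts, including the two ends of the block, are at distance at most $B$.

The *true state* is the state of the DFA on the prefix read so far. It belongs to $T$, and it passes every test letter in the block.

Call a string *regular* if it is a factor of a concatenation of rounds. Divide $wy$ from left to right into *chunks* $\rho\lambda$, where $\rho$ is the longest regular prefix of the remaining string and $\lambda$ is the next letter.

A chunk sends all inner states on which it is defined to one state. This state is $\xi$ if $\lambda=d_\xi$, it is $\iota$ if $\lambda=y$, and it is $\top$ otherwise. Indeed, if $\lambda$ is ordinary, then $\rho\neq\epsilon$ and $\lambda$ breaks the cyclic order $\tau_1,\dots,\tau_N,\Gamma$.

We place cuts only immediately before letters, and assign each cut to the chunk of that letter. It follows that each chunk starts with $T=\{\xi_0\}$, where $\xi_0\in S$ is the true state. So we can treat the chunks separately.

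**Short chunks.** Suppose that $|\rho|<(P+2)(N+1)$.

- If $\lambda$ is not a test letter, cut at the start of the chunk.
- If $\lambda$ is a test letter and $\xi_0=\top$, cut just before $\lambda$. There $T=\{\top\}$, and all states of $S$ pass every test.
- Otherwise, make no cut. Then $T$ consists of the true state throughout.

Conditions 1 and 2 hold in each case. In the last case, the next chunk starts with true state $\top$.

**Long chunks.** Otherwise write $\rho=\rho'h(\gamma_1)\cdots h(\gamma_\ell)\rho''$, where $\rho'$ is a nonempty suffix of a round and $\rho''$ is a proper prefix of a round. Then $\ell\ge P$. At the start of each displayed round, the true state is $\top$ or a pair $(\theta,1)$. It is $(\mathsf m,1)$ in all of these rounds or in none.

*Suppose it is $(\mathsf m,1)$ in none.* Make one cut in each displayed round. If the round starts in $(\theta,1)$, cut before the letter $\tau_j$ with $S_j=\{\theta\}$. If it starts in $\top$, cut before its last letter.

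The true state at the cut is in $S$. The letter after the cut sends every other state of $S$ to $\top$. Hence, except immediately after a cut, $T$ contains only the true state and possibly $\top$. This gives conditions 1 and 2.

*Suppose it is $(\mathsf m,1)$ in all.* Choose a half of $\mathcal C$. If $\lambda=c_{(\theta,j)}$, choose a half to which the thread $\theta$ does not belong. In that half, take a run on $\gamma_1\cdots\gamma_\ell$ followed by an arbitrary command. Let $(z_j,v_j)$ be its configuration before $\gamma_j$. Let $r_j$ be the first rule used from then on, so that $r_j$ has source $z_j$.

Whenever $v_j=0$, cut the round $h(\gamma_j)$ before the letter $\tau_\kappa$ with $S_\kappa=S(r_j)$. Every step increments or resets the clock, so any $P$ consecutive rounds contain a cut.

Consider the threads represented in $T$ at the start of round $j$. Before the first cut, there is only $\mathsf m$. Afterwards, the threads other than $\mathsf m$ depend on the number of commands read since the last cut:

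- With no command, they are $(r_j,i,v_j)$ and $(z_j,i,v_j)$ for $i\le n$.
- With one command, they are $(z_j,i,v_j)$ for $i\le n$.
- With two or more commands, there are none.

Here $v_j$ is reduced modulo $p_i$. This description follows from the thread transitions, because the run applies its rules legally.

When $v_j=0$, all these threads lie in $S(r_j)$, which gives condition 2. The same description holds after the last displayed round. So, just before $\lambda$, the set $T$ contains only the true state, $\top$, and states whose threads belong to the chosen half. This gives condition 1.

Finally, the cuts in a long chunk are within $O(PN)$ letters of each other and of its ends. A chunk with no cut is short and is followed by a chunk with a cut. So condition 3 holds for some $B=O(PN)$, and $\mathrm{gs}(\mathcal L)\le t+1$.

#### Step 4: two letters

Assign distinct strings $\bar b\in\{0,1\}^\ell$, with $\ell\geq1$, to the letters $b$. Let $\varphi$ be the morphism with $\varphi(b)=\bar b\,\bar b$. A DFA for $\varphi(\mathcal L)$ is obtained by replacing the transitions leaving each state with a trie. The following lemma therefore completes the proof of Theorem 3.5.

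**Lemma 3.6.** $\mathrm{gs}(\varphi(\mathcal L))=\mathrm{gs}(\mathcal L)$.

*Proof.* Encoding the labels proves $\le$. Conversely, take a GNFA for $\varphi(\mathcal L)$. For a state $u$, let $R_u$ be the set of labels of paths from $u$ to a final state. Since $I_uR_u\subseteq\varphi(\mathcal L)$, all strings in $I_u$ have the same length $r_u$ modulo $2\ell$, with $0\le r_u<2\ell$. We define an element $\pi_u$ of the free group on $\{0,1\}$.

- If $r_u=0$, let $\pi_u=\epsilon$. This covers the initial and final states.
- If $0<r_u\le\ell$, any one string of $R_u$ determines the codeword being read. So all strings of $I_u$ end with the same $r_u$ bits. Let $\pi_u$ be the inverse of this suffix.
- If $r_u>\ell$, any one string of $I_u$ determines that codeword. So all strings of $R_u$ begin with the same $2\ell-r_u$ bits. Let $\pi_u$ be this prefix.

Multiplying by $\pi_u$ rounds a position to the nearest codeword boundary, with ties rounded down.

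Take an edge $(u,v,\rho)$ and strings $\alpha\in I_u$ and $\beta\in R_v$. Both $\alpha\pi_u$ and $\alpha\rho\pi_v$ are prefixes of $\alpha\rho\beta$ ending at codeword boundaries. Rounding is monotone, so the first is no longer than the second. Hence $\pi_u^{-1}\rho\pi_v=\varphi(\rho')$ for some string $\rho'$. Relabel the edge with $\rho'$.

The corrections cancel along accepting paths, so the new GNFA recognizes $\mathcal L$. ∎

### 3.4. The Deterministic Case

The following is a short consequence of the approach of [GM99].

**Proposition 3.7.** *Given a DFA or GDFA and an integer $k$, deciding whether there is an equivalent GDFA with at most $k$ states is NP-complete.*

*Proof.* We can compute the minimal DFA in polynomial time, after expanding the labels into tries. For any equivalent GDFA $\mathcal A$, the set $C=\delta(\mathcal{W(A)})$ has at most as many elements as $\mathcal A$ has states. It contains the initial and final states. It also meets every cycle, because a string going around the cycle many times must be cut there.

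By Lemma 2.2, the minimum number of states is therefore the least size of a set with these properties. This gives membership in NP.

For hardness, take a directed graph. Add an initial state $s$, a final state $f$, and arcs $s\to v\to f$ for all vertices $v$. Give each arc its own letter. The result is a minimal DFA. The least size of $C$ is two plus the least size of a feedback vertex set of the graph, and computing the latter is NP-hard [Kar72]. ∎

## 4. Generalized Automata: Wheeler Languages

### 4.1. Preliminary Definitions

Fix a total order on $\Sigma$. The *co-lexicographic order* $\prec$ compares strings from right to left, and puts a proper suffix of a string before that string. It applies to finite and left-infinite strings, and $\alpha\prec\beta$ holds exactly when $\alpha\rho\prec\beta\rho$. A set of finite strings is *convex* if it contains every finite string lying between two of its elements.

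A GDFA is *Wheeler* if, for any two distinct states $u,v$, either all strings in $I_u$ precede all strings in $I_v$, or the reverse holds [Cot24].

For $w\ne\epsilon$, let ${}^\omega w=\cdots www$. The *$w$-sign* of a finite string $\alpha$ is $-$ if $\alpha\prec{}^\omega w$, and $+$ otherwise. Appending $w$ preserves the $w$-sign. A string of sign $-$ precedes every string ending in sufficiently many copies of $w$. A string of sign $+$ follows every such string.

In this section $\mathcal L$ is a regular language. Its minimal DFA has states $Q=\{q_1,\dots,q_n\}$, initial state $s$ and final states $F$.

**Definition 4.1.** Let $w\ne\epsilon$.

- A *$w$-cycle* is a set $C=\{p\cdot w^i:i\ge0\}$, where $p\cdot w^t=p$ for some $t\ge1$. Distinct $w$-cycles are disjoint.
- The cycle $C$ *has sign* $\sigma$ if $\delta(\alpha)\in C$ for some $\alpha$ of $w$-sign $\sigma$. A cycle may have both signs.
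- A *phase* of $w$ is one of its $|w|$ proper prefixes, including $\epsilon$.
- The cycle $C$ *occupies* the phase $v$ if $p\cdot v\in F$ for some $p\in C$. It is *silent* if it occupies no phase.

For example, let $a,c\prec x,y$. The language $ax^*b\cup cx^*d$ violates (B), since it has two silent $x$-cycles of sign $-$ and there is only one phase. In $a(xy)^*b\cup c(xy)^*d$ there are two phases. One branch can be cut after $x$ and the other after $y$.

### 4.2. Necessity

Let $\mathcal A$ be a Wheeler GDFA for $\mathcal L$. We adapt the argument on monotone sequences from [ADPP21].

**Lemma 4.2.** *Let $\alpha,\beta$ have the same $w$-sign, and let $u\in\Sigma^*$. Suppose that infinitely many strings $\alpha w^iu$ lie in $\mathcal{W(A)}$ and reach the DFA state $p$. Suppose the same for the strings $\beta w^iu$ and a state $p'$. Then $p=p'$.*

*Proof.* Pass to infinite subsequences contained in sets $I_g$ and $I_{g'}$ of $\mathcal A$, respectively. If the sign is $-$, each term of either sequence precedes all sufficiently late terms of the other. If the sign is $+$, it follows them. So neither of $I_g,I_{g'}$ precedes the other. Hence $g=g'$, and $p=p'$. ∎

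To prove (A), choose $\alpha,\beta$ of sign $\sigma$ reaching $p,p'$, and let $u$ take both states to final states. Infinitely many $\alpha w^iu$ reach $p\cdot u$, and infinitely many $\beta w^iu$ reach $p'\cdot u$. These strings lie in $\mathcal L\subseteq\mathcal{W(A)}$, so Lemma 4.2 applies.

To prove (B), choose for each $w$-cycle $C$ of sign $\sigma$ a string $\alpha_C$ of that sign reaching $C$. Say that $C$ *uses* a phase $v$ if $\alpha_Cw^iv\in\mathcal{W(A)}$ for infinitely many $i$.

A cycle uses every phase that it occupies. It also uses at least one phase, because all $\alpha_Cw^i$ lie in $\mathrm{Pref}(\mathcal L)$ and the labels of $\mathcal A$ have bounded length.

If $C$ and $C'$ use the same phase $v$, Lemma 4.2 gives $p\in C$ and $p'\in C'$ with $p\cdot v=p'\cdot v$. Then $p\cdot w=p'\cdot w$, so $C=C'$. Thus distinct silent cycles use distinct phases, and no cycle of sign $\sigma$ occupies those phases. This proves (B).

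### 4.3. Sufficiency

Assume (A) and (B). We divide $\Sigma^*$ into finitely many convex sets, and guess at most one DFA state for each. The GDFA will cut wherever the guess is right. We need the guess to be right on all of $\mathcal L$, and at bounded intervals along every path. The proof has four steps.

#### Step 1: convex classes

For $t\ge1$, write $\alpha\approx_t\beta$ if both of the following hold:

- The strings are equal, or they have a common suffix of length $t$.
- They lie on the same side of $({}^\omega e)u$ whenever $1\le|e|\le t$ and $|u|\le t$.

This equivalence has finitely many classes, and it becomes finer as $t$ grows. Each class is convex, being an intersection of convex sets. Moreover, $\alpha\approx_t\beta$ implies $\alpha b\approx_t\beta b$ for each letter $b$. This is because deleting the last letter of one of the strings $({}^\omega e)u$ gives another of them.

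Call $\alpha$ *$t$-free* if its $\approx_t$-class contains no string of $\mathcal L$.

Let $R=(n+1)^n$, the number of partial maps on $Q$. Every string of length $R$ has a prefix $ue$, with $e\ne\epsilon$, such that $u$ and $ue$ induce the same partial map. For this prefix,
$$e\text{ fixes every state of the form }p\cdot u.\tag{2}$$

**Lemma 4.3.**

1. *If $\alpha,\beta\in\mathcal L$ and $\alpha\approx_R\beta$, then $\delta(\alpha)=\delta(\beta)$.*
2. *Let $\alpha\gamma\in\mathrm{Pref}(\mathcal L)$ with $|\gamma|=R$. Suppose that $\alpha\gamma'\notin\mathcal L$ for every prefix $\gamma'$ of $\gamma$. Then $\alpha\gamma'$ is $R$-free for some proper prefix $\gamma'$ of $\gamma$.*

*Proof.* (1) We may assume $\alpha\ne\beta$. Write their common suffix of length $R$ as $ueu'$, with $u,e$ as in (2). So $\alpha=\alpha'ueu'$ and $\beta=\beta'ueu'$. The states $\delta(\alpha'u)$ and $\delta(\beta'u)$ are fixed by $e$. The strings $\alpha'u$ and $\beta'u$ have the same $e$-sign, since $\alpha$ and $\beta$ lie on the same side of $({}^\omega e)u'$. Now apply (A).

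(2) Take a prefix $ue$ of $\gamma$ as in (2), and let $\sigma$ be the $e$-sign of $\alpha u$. Then $\{\delta(\alpha u)\}$ is a silent $e$-cycle of sign $\sigma$. By (B), some phase $v$ of $e$ is occupied by no $e$-cycle of sign $\sigma$.

We claim that $\alpha uv$ is $R$-free. An equivalent string of $\mathcal L$ would have the form $\beta uv$, where $\beta u$ has $e$-sign $\sigma$. By (2), $\{\delta(\beta u)\}$ would then be an $e$-cycle of sign $\sigma$ occupying $v$. ∎

#### Step 2: the guesses

Put $D=nR$ and $H=(n+1)D$. We identify position $i$ of a string with its prefix of length $i$. For $i\ge2H$, let $\omega_i$ be the factor of length $2H$ ending at $i$.

Call a position $i\ge2H+2D$ *marked* if
$$\omega_{i-D}\prec\omega_j\quad\text{for all }j\in[i-2D,i]\setminus\{i-D\}.$$
This depends only on the last $2H+2D$ letters read. Two marked positions are more than $D$ apart, since otherwise each of their two central factors would precede the other.

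Choose one representative from each conjugacy class of primitive strings of length at most $D$. For each representative $w$ and each sign $\sigma$, use (B) to assign distinct phases $v_C$ to the silent $w$-cycles $C$ of sign $\sigma$, avoiding all phases occupied by cycles of that sign. Also choose a state $p_C\in C$.

We use the Fine-Wilf theorem [FW65]: a string with periods $d,d'$ and length at least $d+d'$ has period $\gcd(d,d')$. Since $H\ge2D$, a string of length $H$ with a period at most $D$ is a suffix of $({}^\omega w)v$ for exactly one representative $w$ and phase $v$.

Define a partial function $o:\Sigma^*\to Q$. For a string $\alpha$, use the first rule whose opening condition holds.

1. **The string $\alpha$ is not $H$-free.** Put $o(\alpha)=\delta(\beta)$, where $\beta\in\mathcal L$ and $\beta\approx_H\alpha$. This is well defined by Lemma 4.3(1).
2. **We have $\alpha=\alpha'\gamma$, with $\alpha'$ marked and $|\gamma|<D$.** List the $R$-free prefixes of $\alpha$ of length at least $|\alpha'|$, by increasing length. If $\alpha$ is the $j$-th of them and $j\le n$, put $o(\alpha)=q_j\cdot\gamma$, when this state is defined.
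3. **The last $H$ letters of $\alpha$ have a period at most $D$.** Let $w,v$ be the corresponding representative and phase. Write $\alpha=\alpha'v$, and let $\sigma$ be the $w$-sign of $\alpha'$. If $v=v_C$ in the assignment for $(w,\sigma)$, put $o(\alpha)=p_C\cdot v$.

In all other cases, $o(\alpha)$ is undefined.

The function $o$ depends only on the $\approx_N$-class, where $N=2H+3D$. Indeed, this class determines the $\approx_H$-class and the marks among the last $D$ positions. It also determines the $\approx_R$-classes at those positions, because comparing $\alpha'$ with $({}^\omega e)u$ amounts to comparing $\alpha'\gamma$ with $({}^\omega e)u\gamma$.

#### Step 3: correct guesses occur at bounded intervals

Call $\alpha\in\mathrm{Pref}(\mathcal L)$ a *hit* if $o(\alpha)=\delta(\alpha)$. By rule 1, every string in $\mathcal L$ is a hit. Put
$$B=2\bigl((|\Sigma|^{2H}+3)D+2H\bigr).$$
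Suppose that some string in $\mathrm{Pref}(\mathcal L)$ has an interval $J=[a,a+B]$ of positions without a hit. Then no position of $J$ is in $\mathcal L$. We derive a contradiction.

First suppose that some $i\in[a,a+B-D]$ is marked, and let $q_j$ be the state at $i$. By Lemma 4.3(2), there are at least $n$ $R$-free positions in $[i,i+D-1]$. They are also $H$-free. Rule 2 therefore makes the $j$-th of them a hit, which is impossible.

So no such $i$ is marked. In particular, rule 2 applies nowhere in $[a+D,a+B-D]$.

Start at the middle of $J$. As long as some position within distance $D$ has a strictly smaller factor $\omega$, move to it. There are fewer than $|\Sigma|^{2H}$ moves, so we stop at a position $j$ at distance at least $3D+2H$ from both ends of $J$.

The position $j+D$ is not marked. Hence $\omega_{j'}=\omega_j$ for some $j'$ with $0<|j-j'|\le D$. It follows that $\omega_j$ has a period at most $D$, so it is a factor of a power of a representative $w$.

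Choose a position in $[j-H,j-H+|w|)$ whose last $H$ letters form a suffix of ${}^\omega w$. Let $\alpha$ be the prefix at this position, and let $\sigma$ be its $w$-sign. The string $\alpha$ ends in $w^n$, so $\delta(\alpha)$ lies on a $w$-cycle $C$ of sign $\sigma$.

The prefix $\alpha$ is followed by $w^n$, still inside $\omega_j$. While reading it, the DFA visits every state of $C$ and every phase following that state. None of these positions is in $\mathcal L$, so $C$ is silent. Choose $t<n$ with $\delta(\alpha w^t)=p_C$, and put $\beta=\alpha w^tv_C$.

The string $\beta$ is $H$-free. Otherwise, an equivalent string in $\mathcal L$ would have the form $\beta'w^nv_C$, with $\beta'w^n$ of $w$-sign $\sigma$. The state $\delta(\beta'w^n)$ would lie on a $w$-cycle of sign $\sigma$ occupying $v_C$, contrary to the choice of $v_C$.

Thus rule 3 applies to $\beta$, and gives $o(\beta)=p_C\cdot v_C=\delta(\beta)$. This is a hit in $J$, a contradiction.

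#### Step 4: the automaton

Consider the DFA for $\mathcal L$ whose states are the pairs $(\delta(\alpha),[\alpha]_{\approx_N})$, for $\alpha\in\mathrm{Pref}(\mathcal L)$. Keep its initial state and all states reached by hits. These include the final states. By Step 3, they meet every cycle. Lemma 2.2 turns them into a GDFA for $\mathcal L$.

Distinct kept states have distinct second components. Indeed, $o$ guesses at most one state for each class, and the class of $\epsilon$ is a singleton. The sets $I_u$ of the GDFA therefore lie in pairwise disjoint convex sets, so the GDFA is Wheeler. This proves the characterization in Theorem 1.2. ∎

The condition is especially simple when strings carry an end marker.

**Corollary 4.4.** *Let $\dashv$ be a new letter. The language $\mathcal L{\dashv}$ is generalized Wheeler if and only if, for every $w$ with $1\le|w|<n$, the minimal DFA of $\mathcal L$ has at most $|w|$ $w$-cycles of each sign.*

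*Proof.* The minimal DFA of $\mathcal L{\dashv}$ has the same cycles, and a single final state that lies on none of them. So (A) holds, all cycles are silent, and no phase is occupied. For $|w|\ge n$, condition (B) is automatic. ∎

**Example 4.5.** Let the letters $a,b$ act on $\{1,\dots,5\}$ as $(1\,2\,3\,4\,5)$ and $(1\,3\,4\,2\,5)$. They generate distinct subgroups of order 5, and together they generate $A_5$. Let $\mathcal L$ be the set of strings that fix 1.

Every string of length one or two acts as a 5-cycle. Every string of length three or four is a rotation of $a^ib^j$ or of $abab$. It therefore acts as a nonidentity even permutation, which has at most three cycles. By Corollary 4.4, $\mathcal L{\dashv}$ is recognized by a Wheeler GDFA.

### 4.4. Deciding the Characterization

We finish the proof of Theorem 1.2.

**Membership in PSPACE.** Minimize the input DFA. For a string $w$, define
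$$V_-(w)=\{\delta(\beta):\beta\prec w\},\qquad V_+(w)=\{\delta(\beta):\beta\succ w,\ w\text{ is not a suffix of }\beta\},$$
ignoring undefined values. Both sets are empty for $w=\epsilon$. For a letter $b$,
$$V_-(wb)=\{s\}\cup V_-(w)\cdot b\cup\bigcup_{c\prec b}Q\cdot c,\qquad V_+(wb)=V_+(w)\cdot b\cup\bigcup_{c\succ b}Q\cdot c.$$

For $w\neq\epsilon$, every string can be written as $\beta w^i$, where $w$ is not a suffix of $\beta$. Its $w$-sign is decided by comparing $\beta$ with $w$. So the union $Y$ of the $w$-cycles of sign $\sigma$ consists of the cyclic states reachable from $V_\sigma(w)$ by iterating $w$.

To find a violation, guess $\sigma$ and $Y$, and then guess a nonempty $w$ one letter at a time. Maintain:

- the partial map induced by $w$, and the set $V_\sigma(w)$;
- the set of states $p$ such that $p\cdot v\in F$ for some phase $v$;
- the number of phases $v$ with $(Y\cdot v)\cap F=\emptyset$, capped at $n$.

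At the end, verify $Y$. The stored data decide (B), and (A) is a reachability question on pairs of states. All of this takes polynomial space, so Savitch's theorem gives the upper bound.

**PSPACE-hardness.** Consider a directed graph on $\{0,1\}^K$ whose edge relation is given by a 3-CNF formula with $K$ clauses. Deciding whether it has a cycle is PSPACE-hard, by the following standard reduction.

Take pairs consisting of a configuration of a deterministic polynomial-space machine and a sufficiently long binary counter. An edge either performs one step and increments the counter without overflow, or leads from an accepting configuration to the initial configuration with counter 0. This graph has a cycle exactly when the machine accepts. Express the edge relation in 3-CNF, including the auxiliary variables among the coordinates of the source vertex. Then add unused coordinates or repeat clauses to make the two numbers equal.

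Number the clauses by $\mathbb Z_K$, and let $\Gamma=\mathbb Z_K\times\{0,1\}$. Encode a vertex by $K$ letters with indices $0,\dots,K-1$. Let $X\subseteq\Gamma^{3K}$ consist of the strings with cyclically consecutive indices in which the first two complete vertices satisfy clause $i$, where $i$ is the index of the first letter. The set $X$ has a DFA of polynomial size.

In a periodic sequence of vertices, every clause is checked on every consecutive pair by some factor of length $3K$. Hence the graph has a cycle exactly when
$$\text{for some }w\in\Gamma^+,\text{ all factors of length }3K\text{ of }www\cdots\text{ lie in }X.\tag{3}$$

Take new letters $x,x',y$, smaller than all letters of $\Gamma$, and put
$$\mathcal L=xX^*\cup x'\Gamma^*yX^*.$$
Its minimal DFA has a single final state $f=\delta(x)$, so (A) holds. All strings of $X$ have the same length, so every cycle passes through $f$, except for the loops at $z=\delta(x')$. The only silent cycles are therefore $\{z\}$, for $w\in\Gamma^+$. They have sign $-$, as witnessed by $x'$.

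If (B) fails for $w$, then every phase of $w$ is occupied. So each suffix of $www\cdots$ can be read from $f$, which implies (3).

Conversely, let $w$ satisfy (3), and write $w=vv'$ for a phase $v$. Then $(v'v)^{3K}\in X^*$. So $\delta(xv')$ lies on a $w$-cycle, and $\delta(xv'w^{3K-1}v)=f$. This cycle occupies $v$, and it has sign $-$ because $xv'\prec{}^\omega w$. All phases are thus occupied by cycles of sign $-$, and (B) fails.

So $\mathcal L$ is generalized Wheeler exactly when the graph has no cycle. PSPACE is closed under complement, which completes the proof. ∎

## 5. Conclusions and Future Work

The Myhill-Nerode theorem of [Cot24] describes generalized automata once $\mathcal{W(A)}$ is fixed. We have determined the complexity of three problems in which this set must be chosen. Minimizing the number of states is NP-complete for GDFAs and EXPSPACE-complete for GNFAs. Deciding whether an equivalent Wheeler GDFA exists is PSPACE-complete.

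Several questions remain. We do not know whether $\mathrm{gs}(\mathcal L)$ can be approximated within some constant factor in polynomial space. The reductions in Sections 3.4 and 4.4 use alphabets that grow with the input, and we have not characterized the languages of Wheeler GNFAs.

Finally, the automaton of Section 4.3 can be very large and can have long labels, so Theorem 1.2 does not by itself give a small index. For applications, the next problem is to determine which generalized Wheeler languages have Wheeler GDFAs of polynomial size.
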